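\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cone}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Acc}{\mathbb{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Ld}{L_d^\infty}
\newcommand{\risk}{\varrho}
\newcommand{\neutral}{\mathbf{e}}
\newcommand{\leqK}{\leq_{\scriptscriptstyle K}}

\begin{document}

\title{Risk measures from depth-trimmed regions:\\ a proof by one inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Cascos and Molchanov showed that depth-trimmed regions generate
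  homogeneous risk measures with values in an abstract cone, and that
  subadditive regions generate coherent ones. We give a simpler proof,
  in which all four axioms of a coherent risk measure are instances of
  one inequality. Its only tool is the set of deterministic portfolios
  that are at least as good as a given risk value.

  The same sets provide the passage from risk measures back to
  regions, where one assertion about convexity needs a correction. We
  also show, without duality or coherence, that vector-valued risk
  measures are marginalised.
\end{abstract}

\noindent AMS Classification: 91B30, 06A15, 62H99

\section{Introduction}
\label{sec:intro}

A coherent risk measure \cite{adeh} assigns a capital requirement to a
random gain. For a portfolio of several assets this requirement may be
a number, a vector or a set \cite{jmt}. Cascos and Molchanov \cite{cm}
treat these cases together by letting risks lie in an ordered cone
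which is a complete lattice. They relate such risk measures to the
depth-trimmed regions of multivariate statistics \cite{zs}. For
example, the zonoid regions of \cite{km} correspond to the expected
shortfall. Later work on this link, such as \cite{mm,mt}, deals with
convex sets and sublinear expectations.

The main result of \cite{cm} is its Theorem~6.5 (we use the numbering
of the arXiv version). It identifies the risk generated by a region as
a lattice infimum and states that this infimum obeys the axioms of a
risk measure. The original proof is the only one known to us in this
generality, and it is already short. It checks the four axioms
separately, each by its own rule for infima: their behaviour under
translations, inclusions, dilations and sums. The last rule is applied
to \emph{closed} Minkowski sums, and the passage to the closure is left
to the reader.

We replace these four verifications by the implication
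\begin{displaymath}
  tY+Z\leqK X\quad\Longrightarrow\quad
  t\odot s_\alpha(Y)\oplus s_\alpha(Z)\preceq s_\alpha(X)\,,
\end{displaymath}
where $s_\alpha$ is the generated risk measure. It holds for
deterministic $Z$, and for all $Z$ if the regions are subadditive. To
prove it, we take the closed set of deterministic portfolios that are
at least as good as the left-hand side and observe that it contains
the region of $X$. Nothing about infima is needed beyond their
definition, and closures require no separate treatment. The
simplification lies in having one argument for all the axioms; the
saving in length is modest.

The device of comparing a set with the upper level sets of a function
is not new. It is a standard Galois connection, or adjunction, see
\cite[Ch.~7]{dp} and \cite{hei}, and the concluding section of
\cite{cm} suggests that adjunctions might be useful for risk measures.
The closest use known to us is due to Ararat and Hamel
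\cite[Sec.~4]{ah}. They pair set-valued quantiles with infima of a
$[0,1]$-valued distribution function, and show that these infima are
not changed by taking closures or adding a cone. Here the same idea is
applied to a linear map with values in a lattice. No result from these
works, or from \cite{cm}, is used in the proofs.

\medskip

Section~\ref{sec:cones} describes the setting and the level sets. The
main theorem is proved in Section~\ref{sec:forward}.
Sections~\ref{sec:back} and~\ref{sec:vector} are complements, on which
that proof does not depend. They treat the converse construction and
vector-valued risk measures respectively.

\section{Abstract cones and level sets}
\label{sec:cones}

All definitions, apart from that of the level sets, are taken from
\cite{cm}. Portfolios are elements of the space $\Ld$ of essentially
bounded random vectors in $\R^d$, and points of $\R^d$ are identified
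with deterministic portfolios. Fix a closed convex cone
$K\supseteq\R_+^d$ containing no line, and write $y\leqK x$ if
$x-y\in K$. Relations between random vectors hold almost surely. For
$A,B\subseteq\R^d$, the closure of $A+B$ is denoted by $A\oplus B$.

Risks lie in a commutative semigroup $(\cone,\oplus)$ with neutral
element $\neutral$ and a multiplication $\odot$ by positive numbers
such that
\begin{displaymath}
  1\odot a=a\,,\quad t\odot\neutral=\neutral\,,\quad
  t\odot(s\odot a)=(ts)\odot a\,,\quad
  t\odot(a\oplus b)=t\odot a\oplus t\odot b\,.
\end{displaymath}
Both operations preserve an order $\preceq$ which makes $\cone$ a
complete lattice, with supremum $\vee$ and infimum $\wedge$. Larger
elements correspond to better portfolios, and the \emph{acceptance
cone} is $\Acc=\{a:\;\neutral\preceq a\}$. In \cite{cm} the cone also
has a topology and an absorbing top element; we need neither.

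Deterministic portfolios are assessed by a linear map
$f:\R^d\to\cone$, so that $f(0)=\neutral$ and
\begin{equation}
  \label{eq:lin}
  f(ty+z)=t\odot f(y)\oplus f(z)\,,\qquad t>0\,,\; y,z\in\R^d\,.
\end{equation}
This map is non-decreasing with respect to $\leqK$, and, as in
\cite[Sec.~3]{cm}, $f(x)\in\Acc$ exactly when $x\in K$. Its range
$\FF$ is \emph{sup-generating} if
$a=\bigvee\{f(y):\;f(y)\preceq a\}$ for all $a\in\cone$, and
\emph{inf-generating} if $a=\bigwedge\{f(y):\;a\preceq f(y)\}$ for all
$a\in\cone$.

\begin{definition}[Risk measure]
  A map $\risk:\Ld\to\cone$ that agrees with $f$ on $\R^d$ is a
  \emph{risk measure} associated with $f$ if it satisfies the first
  two of the conditions
  \begin{description}
  \item[R1] $\risk(X+z)=\risk(X)\oplus f(z)$ for $z\in\R^d$;
  \item[R2] $Y\leqK X$ implies $\risk(Y)\preceq\risk(X)$;
  \item[R3] $\risk(tX)=t\odot\risk(X)$ for $t>0$;
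  \item[R4] $\risk(X)\oplus\risk(Y)\preceq\risk(X+Y)$.
  \end{description}
  It is \emph{homogeneous} if it satisfies the first three, and
  \emph{coherent} if it satisfies all four.
\end{definition}

The \emph{level set} of $a\in\cone$ is
\begin{displaymath}
  U(a)=\{x\in\R^d:\; a\preceq f(x)\}\,.
\end{displaymath}
Thus $U(\neutral)=K$, and $U(a)+K\subseteq U(a)$ because $f$ is
non-decreasing. Adding $f(y)$ is undone by adding $f(-y)$, whence
$U(f(y))=y+U(\neutral)$.

\begin{lemma}
  \label{lem:level}
  If $\FF$ is sup-generating, then every $U(a)$ is closed and convex.
  In particular, for all $A\subseteq\R^d$,
  \begin{equation}
    \label{eq:absorb}
    A\subseteq U(a)\quad\Longleftrightarrow\quad
    A\oplus K\subseteq U(a)\,.
  \end{equation}
\end{lemma}
\begin{proof}
  Since $a$ is the supremum of the elements $f(y)\preceq a$, the set
  $U(a)$ is the intersection of the corresponding closed convex sets
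  $U(f(y))=y+K$. Now \eqref{eq:absorb} follows from
  $U(a)+K\subseteq U(a)$ and $0\in K$.
\end{proof}

\section{From depth-trimmed regions to risk measures}
\label{sec:forward}

A family of \emph{depth-trimmed regions} consists of sets
$\D^\alpha(X)\subseteq\R^d$, for $\alpha\in(0,1]$ and $X\in\Ld$, with
the properties
\begin{description}
\item[D1] $\D^\alpha(X+z)=\D^\alpha(X)+z$ for $z\in\R^d$;
\item[D2] $\D^\alpha(tX)=t\D^\alpha(X)$ for $t>0$;
\item[D3] $\D^\alpha(X)\subseteq\D^\beta(X)$ for $\alpha\geq\beta$;
\item[D4] $\D^\alpha(X)$ is closed and connected;
\item[D5] $0\in\D^\alpha(0)\subseteq K$, and $Y\leqK X$ implies
  $\D^\alpha(X)\subseteq\D^\alpha(Y)\oplus K$.
\end{description}
The regions are \emph{subadditive} if also
\begin{description}
\item[D6] $\D^\alpha(X+Y)\subseteq\D^\alpha(X)\oplus\D^\alpha(Y)$.
\end{description}

\begin{definition}[Generated risk]
  Put $\DD^\alpha(X)=f(\D^\alpha(X)\oplus K)$. The risk generated by
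  the regions at level $\alpha$ is
  \begin{equation}
    \label{eq:def}
    s_\alpha(X)=\bigvee\{f(y):\; y\in\R^d,\;
    \DD^\alpha(X-y)\subseteq\Acc\}\,.
  \end{equation}
\end{definition}

\begin{theorem}[{Cascos and Molchanov \cite[Th.~6.5]{cm}}]
  \label{thm:main}
  Let $\FF$ be sup-generating. Then
  \begin{equation}
    \label{eq:inf}
    s_\alpha(X)=\bigwedge\DD^\alpha(X)\,,
  \end{equation}
  and $s_\alpha$ is a homogeneous risk measure associated with $f$,
  such that $s_\alpha\succeq s_\beta$ for $\alpha\geq\beta$. Under
  \textbf{D6} it is coherent.
\end{theorem}
\begin{proof}
  Write $\D=\D^\alpha$ and $\sigma(X)=\bigwedge f(\D(X))$. By the
  definition of an infimum,
  \begin{equation}
    \label{eq:adj}
    a\preceq\sigma(X)\quad\Longleftrightarrow\quad
    \D(X)\subseteq U(a)\,.
  \end{equation}

  \noindent\textsl{The formula.} By \eqref{eq:absorb}, the sets
  $f(\D(X))$ and $\DD^\alpha(X)$ have the same lower bounds, so
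  $\sigma(X)=\bigwedge\DD^\alpha(X)$. By \eqref{eq:absorb} and
  \textbf{D1}, the condition on $y$ in \eqref{eq:def} reads
  $\D(X)\subseteq y+U(\neutral)=U(f(y))$, that is,
  $f(y)\preceq\sigma(X)$. As $\FF$ is sup-generating,
  $s_\alpha=\sigma$. The ordering in $\alpha$ now follows from
  \textbf{D3}. Moreover, $\sigma(z)=f(z)$ for $z\in\R^d$, since
  $z\in\D(z)\subseteq z+K$ by \textbf{D1} and \textbf{D5}.

  \smallskip
  \noindent\textsl{The inequality.} Let $t>0$, and suppose that $Z$ is
  deterministic or that \textbf{D6} holds. We claim that
  \begin{equation}
    \label{eq:key}
    tY+Z\leqK X\quad\Longrightarrow\quad
    t\odot\sigma(Y)\oplus\sigma(Z)\preceq\sigma(X)\,.
  \end{equation}
  Put $a=t\odot\sigma(Y)\oplus\sigma(Z)$. For $y\in\D(Y)$ and
  $z\in\D(Z)$ we have $a\preceq f(ty+z)$ by \eqref{eq:lin}. Since
  $U(a)$ is closed,
  \begin{displaymath}
    U(a)\supseteq t\D(Y)\oplus\D(Z)\supseteq\D(tY+Z)\,.
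  \end{displaymath}
  The second inclusion follows from \textbf{D2} and \textbf{D6}, or,
  for $Z=z$, from \textbf{D1}, \textbf{D2} and $z\in\D(z)$. Hence
  $U(a)\supseteq\D(X)$ by \textbf{D5} and \eqref{eq:absorb}, and
  \eqref{eq:adj} gives the claim.

  \smallskip
  \noindent\textsl{The axioms.} For $t=1$, the case $Z=0$ of
  \eqref{eq:key} is \textbf{R2}, and the case $X=Y+Z$ is \textbf{R4}.
  Applying \eqref{eq:key} to $X=tY+z$ and then to $Y=t^{-1}X-t^{-1}z$
  yields
  \begin{displaymath}
    \sigma(X)\succeq t\odot\sigma(Y)\oplus f(z)
    \succeq t\odot\big(t^{-1}\odot\sigma(X)\oplus f(-t^{-1}z)\big)
    \oplus f(z)=\sigma(X)\,.
  \end{displaymath}
  So equality holds throughout, which is \textbf{R1} for $t=1$ and
  \textbf{R3} for $z=0$.
\end{proof}

Two of our standing assumptions are not spelled out in the definitions
of \cite{cm}: that the linearity of $f$ includes homogeneity, and that
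$K$ is closed. They do not weaken the theorem, because its conclusion
implies both. The first is \textbf{R3} for deterministic portfolios.
For the second, $s_\alpha(0)=\neutral$ and \eqref{eq:inf} show that
$f$ maps the closure of $K$ into $\Acc$, so this closure lies in $K$.

The proof does not use \textbf{D4}. It also remains valid if the
equality $U(\neutral)=K$ is relaxed to the closedness of
$U(\neutral)$, with $U(\neutral)$ in place of $K$ in the intersection
that proves Lemma~\ref{lem:level}. This covers scalar assessments
$f(x)=-\langle x,u\rangle$ with $u\neq0$ in the positive dual cone of
$K$.

\begin{example}[Scalar and set-valued risks]
  On the extended real line with the reversed order and $f(x)=-x$, we
  have $U(a)=\{x\in\R:\;x\geq-a\}$ and
  $s_\alpha(X)=-\inf\D^\alpha(X)$. If $\cone$ consists of the closed
  convex sets $F$ with $F+K=F$, ordered by inclusion, and $f(x)=-x+K$,
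  then $U(F)=\{x:\;x+F\subseteq K\}$ and
  $s_\alpha(X)=\{z:\;z+\D^\alpha(X)\subseteq K\}$.
\end{example}

\begin{example}[Risks defined by rejection]
  A second construction in \cite[Sec.~6]{cm} defines
  $s^{\mathrm r}_\alpha(X)$ as the infimum of those $f(y)$ for which
  $\DD^\alpha(X-y)$ has an element $\preceq\neutral$. This condition
  means that $\D^\alpha(X)\oplus K$ meets $y-K$, equivalently that
  $y\in\D^\alpha(X)\oplus K$. Hence
  $s^{\mathrm r}_\alpha(X)=\bigwedge\DD^\alpha(X)$.

  In the proof above, sup-generation served only to make the level
  sets closed and to identify $\sigma$ with $s_\alpha$. Therefore
  $s^{\mathrm r}_\alpha$ is a homogeneous risk measure, coherent under
  \textbf{D6}, whenever all level sets are closed.
\end{example}

\section{From risk measures to depth-trimmed regions}
\label{sec:back}

Let $\risk_\alpha$, $\alpha\in(0,1]$, be homogeneous risk measures
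associated with $f$, with $\risk_\alpha\succeq\risk_\beta$ for
$\alpha\geq\beta$. By \textbf{R1}, the regions that \cite{cm} attaches
to this family are level sets:
\begin{equation}
  \label{eq:back}
  \D^\alpha(X)=\{y:\;\risk_\alpha(X-y)\preceq\neutral\}
  =U(\risk_\alpha(X))\,.
\end{equation}
The next result corresponds to \cite[Th.~8.2]{cm} and the recovery
statement that follows it.

\begin{theorem}
  \label{thm:back}
  The regions \eqref{eq:back} have the following properties.
  \begin{itemize}
  \item[(i)] They satisfy \textbf{D1}, \textbf{D2}, \textbf{D3} and
    \textbf{D5}.
  \item[(ii)] They are closed if $f$ is upper semicontinuous, that is,
    if all level sets are closed. If $\FF$ is sup-generating, they are
    closed and convex, and so satisfy \textbf{D4}.
  \item[(iii)] If $\FF$ is both sup-generating and inf-generating, the
    risk measure that they generate at level $\alpha$ is
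    $\risk_\alpha$.
  \end{itemize}
\end{theorem}
\begin{proof}
  \textsl{(i)} The relation $t\odot a\oplus f(z)\preceq f(x)$ is
  equivalent to $a\preceq f(t^{-1}(x-z))$. Thus
  $U(t\odot a\oplus f(z))=tU(a)+z$, which turns \textbf{R1} and
  \textbf{R3} into \textbf{D1} and \textbf{D2}. Since $U$ reverses the
  order, the ordering in $\alpha$ gives \textbf{D3}, while \textbf{R2}
  and $\D^\alpha(0)=U(\neutral)=K$ give \textbf{D5}.

  \noindent\textsl{(ii)} This follows from \eqref{eq:back} and
  Lemma~\ref{lem:level}.

  \noindent\textsl{(iii)} By the proof of Theorem~\ref{thm:main},
  $s_\alpha(X)=\bigwedge f(U(\risk_\alpha(X)))$. This equals
  $\risk_\alpha(X)$ because $\FF$ is inf-generating.
\end{proof}

Part (ii) of \cite[Th.~8.2]{cm} asserts, with no assumption on $\FF$,
that the regions are convex if the risk measures are convex, meaning
that
\begin{displaymath}
  t\odot\risk(X)\oplus(1-t)\odot\risk(Y)\preceq\risk(tX+(1-t)Y)\,,
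  \qquad 0<t<1\,.
\end{displaymath}
The argument given there needs $a\preceq t\odot a\oplus(1-t)\odot a$
for $a=\risk_\alpha(X)$, whereas convexity supplies the opposite
inequality. It is valid in cones obeying the second distributivity law
$(t+s)\odot a=t\odot a\oplus s\odot a$, but the assertion fails in
general.

\begin{example}[A coherent risk measure with non-convex regions]
  Let $K=\R_+^2$. Let $\cone$ consist of all closed sets
  $F\subseteq\R^2$ with $F+K=F$, with the closed Minkowski sum, the
  usual dilations and the reversed inclusion order. (If a topology is
  wanted, the indiscrete one meets the requirements of \cite{cm}.) For
  $f(x)=x+K$ we have $U(F)=F$.

  Let $\risk(X)$ be the support of $X$ plus $K$. This is the smallest
  set in $\cone$ that contains $X$ almost surely, a description which
  gives \textbf{R1}--\textbf{R3}. It also gives \textbf{R4}, since
  $X+Y\in\risk(X)\oplus\risk(Y)$ almost surely. Thus $\risk$ is
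  coherent, and hence convex. Put $\risk_\alpha=\risk$ for all
  $\alpha$, and let $X$ equal $(1,0)$ or $(0,1)$, each with positive
  probability. Then $\D^\alpha(X)=\risk(X)$ contains these two points
  but not their midpoint.
\end{example}

\section{Vector-valued risk measures}
\label{sec:vector}

In \cite[Ex.~9.1]{cm} the bipolar theorem is used to show that a
coherent vector-valued risk measure is \emph{marginalised}, that is,
composed of univariate risks of the coordinates. A version for
sublinear expectations appears in \cite[Th.~A.1]{mm}. Ararat and
Feinstein \cite[Th.~3.3]{af} use the Fenchel--Moreau theorem to treat
convex lower semicontinuous functionals, under a condition weaker than
\textbf{R1}. When \textbf{R1} holds, neither convexity nor duality is
needed. The comparison below is the one that proves the Lipschitz
continuity of monetary risk measures \cite[Lemma~4.3]{fs}, applied to
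one coordinate at a time.

\begin{proposition}
  Let $K=M^{-1}\R_+^d$ for a non-singular matrix $M$. Let $\risk$ be a
  risk measure with values in $\R^d$ under the reversed order $\leqK$,
  associated with $f(x)=-x$. Then
  \begin{displaymath}
    M\risk(X)=\big(\rho_1((MX)_1),\dots,\rho_d((MX)_d)\big)
  \end{displaymath}
  for univariate risk measures $\rho_1,\dots,\rho_d$, which are
  homogeneous or coherent if $\risk$ is.
\end{proposition}
\begin{proof}
  Passing to $X\mapsto M\risk(M^{-1}X)$, we may assume that $M$ is the
  identity. Let $X_i=Y_i$. Since $X$ and $Y$ are bounded, there is
  $z\in\R^d$ with $z_i=0$ and $Y\leqK X+z$. By \textbf{R1} and
  \textbf{R2}, $\risk(X)-z\leqK\risk(Y)$, so
  $\risk(X)_i\leq\risk(Y)_i$, and equality follows by symmetry. Hence
  $\risk(X)_i=\rho_i(X_i)$, where $\rho_i(\xi)=\risk(\xi e_i)_i$ and
  $e_i$ is the $i$th basis vector. Each of \textbf{R1}--\textbf{R4}
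  passes from $\risk$ to $\rho_i$ by restriction.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

The two directions of the correspondence in \cite{cm} are the maps
$A\mapsto\bigwedge f(A)$ and $a\mapsto U(a)$, which are adjoint by
\eqref{eq:adj}. Sup-generation makes the level sets closed, and the
axioms of a risk measure then reduce to \eqref{eq:key}.
Inf-generation says that applying $U$ loses no information, which is
why a risk measure can be recovered from its regions.

\end{document}
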